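# Arc algebras and integral perverse sheaves on minuscule flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** To every minuscule flag variety $X$, including those of types $E_6$ and $E_7$, we attach a positively graded ring $A_X$ with an explicit basis and a closed multiplication formula. We prove that Schubert-constructible perverse sheaves on $X$ with coefficients in $\Bbbk$ are the finitely generated $A_X\otimes\Bbbk$-modules. Here $\Bbbk$ may be $\mathbb Z$ or a field of any characteristic. Over every field the algebra is Koszul. For spinor varieties, $A_X$ is the Ehrig–Stroppel arc algebra over $\mathbb Z$.

## 1. Introduction

Throughout, $\Bbbk$ is a commutative noetherian ring of finite global dimension. For a complex flag variety $Y$, let $D(Y,\Bbbk)$ be the bounded Schubert-constructible derived category and $\mathrm{Perv}(Y,\Bbbk)$ its perverse heart.

### 1.1 Previous results

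Ehrig and Stroppel [ES13, Theorem 6.1; ES16] proved that perverse sheaves with complex coefficients on the spinor variety of type $D_n$ are modules over their arc algebra $\mathbb D_n$. Their proof uses Braden's quiver description over $\mathbb Q$ [Br], and their isomorphism divides by $2$. The analogue for Grassmannians is due to Stroppel [St].

In positive characteristic, Weidner [W] proved Koszulity for Grassmannians when the characteristic exceeds a bound depending on the variety. Achar and Riche [AR] constructed a graded version of $\mathrm{Perv}(G/B,\Bbbk)$ in good characteristic. Bezrukavnikov and Riche [BR] described $\mathrm{Perv}(G/B,\Bbbk)$ over any field by multiplicative Soergel modules. They point out that in bad characteristic these carry no evident grading.

The antispherical Hecke categories of Hermitian symmetric pairs are graded by construction. They are standard Koszul over every field [BDHN]; see also [Ba]. Their basic algebras were identified with arc algebras in type A in [BDHS], and in type D, over domains containing $\sqrt{-1}$, by Mills [M]. Grimont [G] gives a quiver presentation of $\mathbb D_n$ in characteristic zero. The comparison between Hecke categories and ordinary perverse sheaves in [AR] requires good characteristic, so these results do not describe perverse sheaves over $\mathbb Z$ or at bad primes.

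### 1.2 The algebra

Let $\Phi$ be an irreducible simply laced root system, with $(\alpha,\alpha)=2$, simple roots $\alpha_s$, Weyl group $W$ and weight lattice $\mathsf X$. Fix a minuscule fundamental weight $\varpi$. Put $\Lambda=W\varpi$ and $J=\{s:s\varpi=\varpi\}$. Thus $(\nu,\alpha)\in\{0,\pm1\}$ for all $\nu\in\Lambda$ and $\alpha\in\Phi$.

Let $G$ be the adjoint group and $X=G/P$, with $P$ of type $w_0Jw_0$. This gives all minuscule flag varieties: Grassmannians, spinor varieties, even-dimensional quadrics, the Cayley plane and the Freudenthal variety.

The combinatorial assertions in the following definitions are proved in §2.

**Cups.** Define sets of roots $C(\lambda)$ recursively, starting from $C(\varpi)=\emptyset$. Suppose $\lambda=\mu-\alpha$ with $\lambda,\mu\in\Lambda$ and $\alpha$ simple. At most two elements of $C(\mu)$ are not orthogonal to $\alpha$. To obtain $C(\lambda)$, delete them and add $\alpha$. If there were two, say $\gamma$ and $\gamma'$, also add $\gamma+\alpha+\gamma'$.

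The elements of $C(\lambda)$, called *cups*, are pairwise orthogonal. Put
$$Q_\lambda=\Big\{\lambda+\sum_{\gamma\in I}\gamma: I\subseteq C(\lambda)\Big\}\subseteq\Lambda,\qquad Q_{\lambda\mu}=Q_\lambda\cap Q_\mu,\qquad \delta(\lambda,\nu)=\tfrac12|\lambda-\nu|^2 .$$
We say that the cups in $I$ are *flipped*. On the cube $Q_\lambda$, the function $\delta$ is the Hamming distance.

**Circles.** Suppose $Q_{\lambda\mu}\ne\emptyset$. Consider the $\gamma\in C(\lambda)\sqcup C(\mu)$ for which $\nu\mapsto(\nu,\gamma)$ is nonconstant on $Q_{\lambda\mu}$. Two of them belong to the same *circle* if these functions agree up to sign. There are coordinates $x_c\in\{0,1\}$ identifying $Q_{\lambda\mu}$ with $\{0,1\}^{\{\text{circles}\}}$ such that
$$\delta(\lambda,\nu)+\delta(\mu,\nu)=d_{\lambda\mu}+2\sum_c x_c(\nu)$$
for a constant $d_{\lambda\mu}$. A circle $c$ consists of subsets $c'\subseteq C(\lambda)$ and $c''\subseteq C(\mu)$ of the same size $m_c$. The number
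$$n_c=\frac14\Big(\sum_{\gamma\in c'}\operatorname{ht}\gamma-\sum_{\gamma\in c''}\operatorname{ht}\gamma-2(m_c-1)\Big)\tag{1}$$
is an integer. Put $\chi_{\lambda\mu}=\prod_c(-1)^{n_cx_c}$.

**Multiplication.** Let $\mathsf M=\bigoplus_{\lambda,\mu}\mathrm{Fun}(Q_{\lambda\mu},\mathbb Z)$. The product of functions on $Q_{\lambda\mu}$ and $Q_{\mu\eta}$ is their pointwise product, extended by zero to $Q_{\lambda\eta}$. Products with different middle indices vanish. Thus $\mathsf M$ is a product of matrix rings over $\mathbb Z$, one for each $\nu\in\Lambda$. It has the basis
$$b^\nu_{\lambda\mu}=\chi_{\lambda\mu}\prod_{c:\,x_c(\nu)=1}x_c\quad(\nu\in Q_{\lambda\mu}),\qquad \deg b^\nu_{\lambda\mu}:=\delta(\lambda,\nu)+\delta(\mu,\nu).$$

**Theorem.**

1. *These degrees define a ring filtration of $\mathsf M$. Write $A=A_X$ for the associated graded ring.*
2. *For every $\Bbbk$, the category $\mathrm{Perv}(X,\Bbbk)$ is equivalent to the category of finitely generated $A\otimes\Bbbk$-modules.*
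3. *For every field $F$, the algebra $A\otimes F$ is Koszul, and its standard modules have linear projective resolutions.*
4. *For the spinor variety of type $D_n$, there is an isomorphism of graded rings $A\cong\mathbb D_n$. For a Grassmannian, $A$ is the generalised Khovanov arc algebra of [BS] over $\mathbb Z$.*

Möbius inversion on the cube makes the structure constants explicit. For $b=b^\nu_{\lambda\mu}$ and $b'=b^{\nu'}_{\mu\eta}$, the coefficient of $b^\xi_{\lambda\eta}$ in $bb'\in A$ is zero unless the degrees add. In that case it equals
$$\sum_{\rho\in Q_\lambda\cap Q_\mu\cap Q_\eta,\ \ x(\rho)\le x(\xi)}(-1)^{\sum_c(x_c(\xi)-x_c(\rho))}\,\chi_{\lambda\eta}(\rho)\,b(\rho)\,b'(\rho),$$
where $x=(x_c)$ are the coordinates of $Q_{\lambda\eta}$.

**What is new.** Parts 2 and 4 extend the Ehrig–Stroppel and Stroppel equivalences to $\mathbb Z$ and to all fields. Parts 2 and 3 give a Koszul grading on perverse sheaves at the bad primes: $2$ in type D, and $2,3$ in types $E_6,E_7$. To my knowledge, the uniform multiplication formula is new even over $\mathbb C$.

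The proof uses neither Braden's presentation nor the results on Hecke categories. Its main external input is [BR]. Several ideas are adapted from elsewhere: orthogonal sets of roots [EnS], semisimple deformations of arc algebras (compare [Bru]), localisation of antispherical categories [LW], and Temperley–Lieb reduction (compare [BDHN]).

## 2. Paths

Let $\mathbf s=s_1\cdots s_n$ be a word in the simple reflections. A *path* for $\mathbf s$ is a sequence $p=(p_0,\dots,p_n)$ in $\Lambda$ with
$$p_0=\varpi,\qquad (p_{i-1},\alpha_{s_i})\ne0,\qquad p_i\in\{p_{i-1},s_ip_{i-1}\}.$$
Its *incoming* and *outgoing spins* are $\sigma_i^-=(p_{i-1},\alpha_{s_i})$ and $\sigma_i^+=(p_i,\alpha_{s_i})$. They equal $\pm1$, and they determine $p$ because
$$p_i-p_{i-1}=\tfrac12(\sigma_i^+-\sigma_i^-)\alpha_{s_i}.$$
Let $\operatorname{df}(p)$ be half the sum of all spins. Write $\Pi(\mathbf s)$ for the set of paths, and $\Pi^\circ(\mathbf s)$ for the subset with $p_n=\varpi$.

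On any set of paths, group the nonconstant spins into *classes* under equality up to sign. Call a nonempty set of paths a *cube* if its classes take their values independently. On a cube, each $p_i$ is an affine function with increments in the root lattice.

**Lemma 1.** *The sets $\Pi(\mathbf s)$ and $\Pi^\circ(\mathbf s)$ are empty or cubes.*

*Proof.* Suppose $\Pi(\mathbf s)$ is a cube, and append a letter $s$. The affine function $(p_n,\alpha_s)$ takes values in $\{0,\pm1\}$. In $0/1$ coordinates, its integer linear coefficients therefore have absolute values summing to at most $2$.

Its nonvanishing set is thus empty, the whole cube, a facet, or a diagonal $x_i=x_j$ or $x_i=1-x_j$. On this set the new incoming spin is constant or joins an existing class. The new outgoing spin is free. This proves the first claim by induction. If $\Pi^\circ(\mathbf s)$ is nonempty, it is the face on which $\operatorname{ht}p_n$ is maximal. ∎

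We use three moves on words.

**(T1)** $st\leftrightarrow ts$ for distinct commuting $s,t$. Paths correspond bijectively, and the spins are permuted.

**(T2)** $sts\to s$ when $(\alpha_s,\alpha_t)=-1$. Let $(\nu_0,\nu_1,\nu_2,\nu_3)$ be the relevant part of a path. Since $\alpha_s+\alpha_t$ is a root, $(\nu_1,\alpha_t)=-(\nu_1,\alpha_s)$. Hence $(t\nu_1,\alpha_s)=0$, which forces $\nu_2=\nu_1$. Conversely, if $(\nu_0,\alpha_s)\neq0$, exactly one of $\nu_0,s\nu_0$ pairs nontrivially with $\alpha_t$. So paths correspond bijectively. Four spins, of the form $\sigma,-\sigma,-\sigma,\sigma$, are removed. As the two cubes have equal size, their classes correspond bijectively.

**(T3)** $ss\to s$. The longer word has one additional free class, consisting of the two equal middle spins.

All three moves preserve endpoints, so these descriptions also apply to $\Pi^\circ$.

A *reduced word for $\lambda$* is a word having a path to $\lambda$ that subtracts a simple root at every step. Equivalently, $s_n\cdots s_1$ is a reduced expression of the shortest $w$ with $w\varpi=\lambda$. By the analysis of (T2), such a word has no factor $sts$. Any two therefore differ by moves (T1). Fix one and call it $\underline\lambda$.

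*Every word having a path can be transformed into some $\underline\lambda$.* Indeed, shorten it until no word in its commutation class contains $ss$ or $sts$. By Tits' solution of the word problem, it is now a reduced expression, and its commutation class contains all reduced expressions of the same element. None of these begins with a letter of $J$, since such words have no paths. So the word represents a shortest coset representative.

**Lemma 2.** *The recursion for $C(\lambda)$ is well defined and gives pairwise orthogonal positive roots. The endpoint map is a bijection $\Pi(\underline\lambda)\to Q_\lambda$. The classes correspond to the cups. The class of $\gamma$ has $(\operatorname{ht}\gamma+1)/2$ outgoing and $(\operatorname{ht}\gamma-1)/2$ incoming spins. The path ending at $\nu$ has $\operatorname{df}=\delta(\lambda,\nu)$.*

*Proof.* Induct along any reduced word, with last step $\lambda=\mu-\alpha$. On $Q_\mu$ we have $(\nu,\alpha)=1+\sum_\gamma x_\gamma(\gamma,\alpha)$, where $x_\gamma$ records whether $\gamma$ is flipped. No cup equals $-\alpha$. So at most two cups pair with $\alpha$ to $-1$, and the others are orthogonal to it.

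If there is no such cup, the new incoming spin is constant. If there is one, continuing the path forces $x_\gamma=0$. Its spins and the new incoming spin then become constant.

If there are two, continuing forces $x_\gamma=x_{\gamma'}$. Their classes merge and acquire the new incoming spin. Flipping this class, with the new outgoing spin fixed, moves the endpoint by $\gamma+\alpha+\gamma'=s_\gamma s_{\gamma'}\alpha$. This root is orthogonal to $\alpha$ and to the remaining cups.

In every case the new outgoing spin forms its own class, with direction $\alpha$. This proves the recursion and the spin counts. The endpoint set determines the cups and is independent of the reduced word. Finally, the path to $\lambda$ has all incoming spins $1$ and all outgoing spins $-1$. So each flip raises $\operatorname{df}$ by one. ∎

**Lemma 3.** *Suppose $\Pi^\circ(\mathbf s)\neq\emptyset$. Each class $c$ of this cube has $N(c)\equiv2\pmod4$ spins. For suitable coordinates $x_c\in\{0,1\}$, we have $\operatorname{df}=d+2\sum x_c$ with $d$ constant.*

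*Proof.* For $\underline\lambda$ the cube is a point. Undoing (T2) adds four spins with sum zero, all constant or all in one class. Undoing (T3) adds a class of two equal spins. ∎

Let $\Pi(\mathbf s,\mathbf u)$ be the set of pairs of paths for $\mathbf s$ and $\mathbf u$ with a common endpoint. It is identified with $\Pi^\circ(\mathbf s\mathbf u^{\rm rev})$. If it is nonempty, put
$$\chi_{\mathbf s\mathbf u}=\prod_c(-1)^{x_c(N(c)+2)/4}\cdot\prod_i\sigma_i^+(\text{second path}).$$

By Lemma 2, $\Pi(\underline\lambda,\underline\mu)=Q_{\lambda\mu}$, and its classes are the circles. Flipping $c$ moves the endpoint by a vector of squared length $2|c'|=2|c''|$, so $|c'|=|c''|$. Moreover $N(c)=\sum_{\gamma\in c}\operatorname{ht}\gamma$, and
$$n_c=\frac{N(c)+2}4-\sum_{\gamma\in c''}\frac{\operatorname{ht}\gamma+1}2 .$$
Thus $n_c\in\mathbb Z$ and $\chi_{\underline\lambda\,\underline\mu}=\pm\chi_{\lambda\mu}$. This justifies the definitions in §1.2.

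## 3. A one-parameter deformation

### 3.1 Soergel modules

Let $R=\mathbb Z[\mathsf X]$ and $\theta_s=R\otimes_{R^s}-$. Put
$$a_s=1-e^{-\alpha_s},\qquad D_sf=f/a_s+s(f/a_s).$$
If $\omega$ is the fundamental weight of $s$, then $(1,e^{-\omega})$ and $(1,-e^{\omega-\alpha_s})$ are dual $R^s$-bases of $R$ for the form $D_s(fg)$. Hence $\theta_s$ is self-adjoint.

Let $B_{\mathbf s}=\theta_{s_n}\cdots\theta_{s_1}R$, an $R$-bimodule. For a commutative $R$-algebra $R'$, put $B_{\mathbf s}(R')=B_{\mathbf s}\otimes_RR'$. Let $\mathcal S(R')$ be the category whose objects are words and whose morphisms are the $R\otimes R'$-linear maps between these modules. We regard $\mathbb Z$ and $\mathbb F_p$ as $R$-algebras through the augmentation.

Let $S=\mathbb Z[z^{\pm1}]$ and $K=\mathbb Q(z)$. Choose a positive power $q$ of $z$ such that $q^{(\xi,\nu)}$ is an integer power of $z$ for all $\xi,\nu\in\mathsf X$. Put $h=q-1$. Evaluate elements of $R$ at weights by $e^\xi(\nu)=q^{(\xi,\nu)}$, and make $S$ an $R$-algebra by evaluation at $\varpi$.

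### 3.2 Matrices indexed by paths

For $\nu\in\Lambda$, let $\mathfrak m_\nu\subset R\otimes K$ be the kernel of evaluation at $\nu$. For a finite-dimensional $R\otimes K$-module $M$, define
$$F_\nu(M)=\operatorname{im}\big(\{m:\mathfrak m_\nu m=0\}\to M/\mathfrak m_\nu M\big).$$
Naturally in $M$, we have
$$F_\nu(\theta_sM)=\begin{cases}F_\nu(M)\oplus F_{s\nu}(M)&s\nu\neq\nu,\\0&s\nu=\nu.\end{cases}\tag{2}$$

In the first case, $R\otimes K$ is étale over $R^s\otimes K$ at $\nu$ and $s\nu$. Projecting $1\otimes m$ to the generalised $\nu$-eigenspace therefore gives an isomorphism $M_\nu\oplus M_{s\nu}\to(\theta_sM)_\nu$ over the common completed local ring.

In the second case, put $y=e^\omega-e^\omega(\nu)$. Then $\theta_sM=1\otimes M\oplus y\otimes M$. If $1\otimes m+y\otimes m'$ is killed by $y+sy$ and by $y$, the relation $y^2=(y+sy)y-y\,s(y)$ gives $m=0$. The vector therefore lies in $\mathfrak m_\nu\theta_sM$.

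By (2), $F_\nu(B_{\mathbf s}(K))$ has a basis indexed by the paths ending at $\nu$. So each morphism of $\mathcal S(S)$ has a matrix, which is a function $\Pi(\mathbf s,\mathbf u)\to K$. Let $\mathcal N$ be the quotient category of $\mathcal S(S)$ formed by these matrices. The functors $\theta_s$ descend to $\mathcal N$.

The standard natural transformations have the following nonzero entries.

| Map | Formula | Path segments | Entry |
|---|---|---|---|
| dot | $f\otimes m\mapsto fm$ | $(\nu,\nu)\to(\nu)$ | $1$ |
| unit | $m\mapsto1\otimes m-e^{-\omega}\otimes e^{\omega-\alpha_s}m$ | $(\nu)\to(\nu,\nu)$ | $a_s(\nu)$ |
| split | $f\otimes m\mapsto f\otimes1\otimes m$ | $(\nu,\nu'')\to(\nu,\nu',\nu'')$ | $1$ |
| merge | $f\otimes g\otimes m\mapsto fD_s(g)\otimes m$ | $(\nu,\nu',\nu'')\to(\nu,\nu'')$ | $1/a_s(\nu')$ |

For the unit, note that its composite with the dot is $a_s$. For the merge, take $g$ congruent to $1$ at $\nu'$ and to $0$ at $s\nu'$ to high order. Multiplication by $f\in R$ in a tensor slot is diagonal, with entries $f(p_i)$.

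The counit $\theta_s\theta_s\to\mathrm{id}$ is the merge followed by the dot. Hence adjunction gives a bijection
$$\mathcal N(\mathbf s,\mathbf u)\xrightarrow{\sim}\mathcal N(\mathbf s\mathbf u^{\rm rev},\emptyset),\qquad f(p,p')\mapsto f(p,p')\Big/\prod_i a_{u_i}(p'_i).\tag{3}$$

The three moves lift to isomorphisms in $\mathcal N$.

* For (T1), both composites are identified with $R\otimes_{R^{\langle s,t\rangle}}-$ through $f\otimes m\mapsto f\otimes1\otimes m$. The resulting isomorphism has entries $1$.
* For (T2), apply the dot on $t$ and then merge. This realises the bijection of paths with entries $1/a_s(\nu_1)$. The split followed by the unit goes back with entries $a_t(\nu_1)$. The composite on the longer word has entries $a_t(\nu_1)/a_s(\nu_1)=-e^{\alpha_s}(\nu_1)$, so it is invertible. The first map thus has a left inverse in $\mathcal N$, which is an inverse because its matrix is square.
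* For (T3), the merge, and the merge preceded by multiplication by $e^\omega$ in the middle slot, give $\theta_s\theta_s\cong\theta_s\oplus\theta_s$.

### 3.3 The morphism spaces

For a cube $\Pi$, let $O(\Pi)$ be the $S$-algebra of functions generated by the $hx_c$. It has the basis $\prod_{c\in I}hx_c$. Since $q^{x_c}=1+hx_c$ and $q^{-x_c}=1-q^{-1}hx_c$, every function $e^\xi(p_i)$ is a unit of $O(\Pi)$. For the same reason,
$$a_{s_i}(p_i)=h\,\sigma_i^+\,q^{-(1+\sigma_i^+)/2}\ \in\ h\,\sigma_i^+\,O(\Pi)^\times.\tag{4}$$
Identity (4) replaces the logarithm of monodromy and involves no denominators.

**Proposition 4.** *If $\Pi=\Pi(\mathbf s,\mathbf u)$ is nonempty and $d$ is the minimum of $\operatorname{df}$ on it, then*
$$\mathcal N(\mathbf s,\mathbf u)=h^{(d-|\mathbf s|+|\mathbf u|)/2}\,\chi_{\mathbf s\mathbf u}\,O(\Pi).$$

The exponent is an integer, because a closed path has an even number of moving steps.

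*Proof.* **Step 1.** We show that the formula holds after multiplying its right side by a finitely generated $S$-submodule $I(\mathbf s,\mathbf u)\subset K$, which is unchanged by (3) and by the moves.

By (3) and (4), we may take $\mathbf u=\emptyset$. For $\mathbf s=\underline\rho$, the cube is a point and the statement defines $I$. Move (T1) changes nothing.

Undoing (T2) multiplies the morphism space by $h^{-1}\sigma$, up to a unit. This agrees with the formula: the length increases by $2$, $d$ is unchanged, and if $\sigma$ is nonconstant then its class gains four spins.

Undoing (T3) adds a spin $\sigma$ and multiplies the morphism space by the span of $1/a_s$ and $e^\omega/a_s$. The functions $1,e^\omega$ form a basis of the new ring $O$ over the old one. So the generator is multiplied by $h^{-1}\sigma$, up to a unit. This again agrees with the formula: the length increases by $1$, $d$ decreases by $1$, and the new class has $N(c)=2$.

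**Step 2: $1\in I$.** Induct on the length of $\mathbf s$, with $\mathbf u=\emptyset$. The empty word is clear. By Step 1 we may assume $\mathbf s=\underline\rho$, of length $n>0$.

Its closed path has $\operatorname{df}=d=\delta(\rho,\varpi)>0$, so some step has both spins equal to $1$. Apply the dot at that step. This gives a word of length $n-1$ and a closed path with $\operatorname{df}=d-1$. By induction, that word has a morphism to $\emptyset$ whose entry on this path is $\pm h^j$ with $j\le(d-n)/2$. Composing with the dot proves the claim.

**Step 3: $I\subseteq S$.** First consider $\mathcal N(\underline\rho,\underline\rho)$, a ring of functions on $Q_\rho$. Here $d=0$ and $\chi$ is constant. Evaluation at a point shows that $I(\underline\rho,\underline\rho)$ is a subring of $K$, finite over $S$. Since $S$ is normal, it equals $S$. Thus $\mathcal N(\underline\rho,\underline\rho)=O(Q_\rho)$.

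Now let $I=I(\underline\rho,\emptyset)$, with $n$ and $d$ as in Step 2. That step gives $h^{(d+n)/2}\in\mathcal N(\emptyset,\underline\rho)$. Composing, we find that $O(Q_\rho)$ contains every function supported at $\varpi$ with value in $h^dI$.

A function in $O(Q_\rho)$ supported at one point has value divisible by $h^{|C(\rho)|}$, as its top monomial coefficient shows. Since $d\le|C(\rho)|$, we get $I\subseteq S$. ∎

**Proof of Theorem, part 1.** By Proposition 4, $\mathcal N(\underline\lambda,\underline\mu)$ has the $S$-basis
$$h^{(\deg b-|\underline\lambda|+|\underline\mu|)/2}\,b,\qquad b=b^\nu_{\lambda\mu}.$$
Composition is the product of $\mathsf M$, read from left to right. Suppose $b''$ occurs in $bb'\in\mathsf M$ with coefficient $r\in\mathbb Z$. The corresponding structure constant of $\mathcal N$ is
$$r\,h^{(\deg b+\deg b'-\deg b'')/2}.$$
It lies in $S$, so $r=0$ whenever the exponent is negative. ∎

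Put $\mathcal A=\mathcal N/(z-1)$. Since $h$ vanishes at $z=1$, the same computation gives
$$\operatorname{End}_{\mathcal A}\Big(\bigoplus_\lambda\underline\lambda\Big)^{\rm op}\cong A.\tag{5}$$

## 4. Perverse sheaves

### 4.1 Integral projectives

Let $Y$ be $G/B$ or $X$. For a cell $y$, let $\Delta_y$ and $\nabla_y$ be the $!$- and $*$-extensions of the constant perverse sheaf. They are perverse because the cells are affine. Extension of scalars is always derived, and it commutes with the sheaf operations and with $\operatorname{RHom}$.

Call $M\in D(Y,\mathbb Z)$ *good* if $\operatorname{RHom}(M,\Delta_y)$ and $\operatorname{RHom}(M,\nabla_y)$ are free abelian groups in degree zero for all $y$. The second condition says that $M$ is an iterated extension of standard objects. If $M$ and $M'$ are good, then $\operatorname{RHom}(M,M')$ is free in degree zero. Since $[\Delta_y]=[\nabla_y]$ in the Grothendieck group,
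$$\operatorname{rank}\operatorname{Hom}(M,M')=\sum_y(M:\Delta_y)(M':\Delta_y).\tag{6}$$
The same formula holds for projective perverse sheaves over a field.

The next lemma adapts a construction of [BGS, RSW].

**Lemma 5.** *For each cell $y$ there is a good object $M_y$ containing $\Delta_y$ once, and otherwise only standard objects of cells of larger dimension. For any such family, put $M=\bigoplus M_y$. Then $M\otimes\Bbbk$ is a projective generator of $\mathrm{Perv}(Y,\Bbbk)$, with endomorphism ring $\operatorname{End}(M)\otimes\Bbbk$.*

*Proof.* Start with $\Delta_y$ and run through the larger cells $y'$ in order of increasing dimension. At each stage, extend the current object $N$ by copies of $\Delta_{y'}$, using a finite generating set of $\operatorname{Hom}(N,\Delta_{y'}[1])$. We have $\operatorname{Hom}(\Delta_{y'},\Delta_{y''}[1])=0$ unless $\dim y''>\dim y'$. So the final object satisfies $\operatorname{Hom}(M_y,\Delta_{y'}[1])=0$ for all $y'$.

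The cone of $\Delta_{y'}\to\nabla_{y'}$ is an iterated extension of objects $\Delta_{y''}[j]$, with $j\ge0$ and $\dim y''<\dim y'$. Induction on $\dim y'$ now gives $\operatorname{Hom}(M_y,\Delta_{y'}[j])=0$ for all $j\geq2$. Thus $\operatorname{RHom}(M_y,\Delta_{y'})$ lies in degrees $\le0$. Its reduction modulo every prime lies in degrees $\ge0$, since both reductions are perverse. It is therefore free in degree zero.

For the second assertion, the two halves of the perverse t-structure are generated under extensions by the objects $\Delta_y\otimes V[j]$ and $\nabla_y\otimes V[-j]$ respectively. Here $j\ge0$ and $V$ is a finitely generated $\Bbbk$-module. So $\operatorname{RHom}(M\otimes\Bbbk,-)$ is t-exact. It detects zero objects, because the $M_y$ generate all the $\Delta_y$ by unitriangularity. Hence $M\otimes\Bbbk$ is perverse and is a projective generator. ∎

In particular, projective objects of $\mathrm{Perv}(Y,\mathbb Z)$ are good.

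### 4.2 The input from Soergel theory

Monodromy along the maximal torus makes $R$ act on the identity functor of $D(G/B,\Bbbk)$. Define integers $m_{\mathbf s}(w)$ by
$$(1+s_n)\cdots(1+s_1)=\sum_w m_{\mathbf s}(w)\,w .$$
We use the following theorem [BR, §1.6 and §11].

> Over $\mathbb F_p$, let $P_e$ be the projective cover of the skyscraper sheaf on $G/B$. The functor $\operatorname{Hom}(P_e,-)$ to $R$-modules is fully faithful on tilting perverse sheaves. It sends the Bott–Samelson tilting sheaf of $\mathbf s$, whose standard multiplicities are $m_{\mathbf s}(w)$, to $B_{\mathbf s}(\mathbb F_p)$.

This functor has an integral version. Let $\varphi$ be the stalk at the base point of the perversely normalised vanishing cycles along a generic additive character of the opposite big cell. It commutes with extension of scalars and is t-exact over fields. It has rank one on $\mathrm{IC}_e$. It kills every other $\mathrm{IC}_w$, because that sheaf is pulled back from some $G/P_s$ and the character is a coordinate along the fibres. So $\varphi\cong\operatorname{Hom}(P_e,-)$ over $\mathbb F_p$.

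Over a field, convolution $-*\nabla_{w_0}$ is an autoequivalence. It takes projectives to tilting objects and $\Delta_{ww_0}$ to $\nabla_w$ [BBM, §2.3; AR]. Put $\mathbb V=\varphi(-*\nabla_{w_0})$. We obtain:

**(BR)** *Over $\mathbb F_p$, the functor $\mathbb V$ is fully faithful on projectives. Each $B_{\mathbf s}(\mathbb F_p)$ is the image of a projective containing $\Delta_{ww_0}$ with multiplicity $m_{\mathbf s}(w)$.*

We also use an elementary fact about matrices.

**(K)** *If a matrix over a local domain has the same rank over the residue field and the fraction field, then its kernel commutes with every base change.*

Indeed, such a matrix is equivalent to a diagonal matrix of ones and zeros.

**Lemma 6.** *We have $\mathcal S(\mathbb Z)\otimes\mathbb F_p=\mathcal S(\mathbb F_p)$ and $\mathcal S(S)/(z-1)=\mathcal S(\mathbb Z)$. There is a fully faithful functor $\mathbf s\mapsto M_{\mathbf s}$ from $\mathcal S(\mathbb Z)$ to the projectives of $\mathrm{Perv}(G/B,\mathbb Z)$, lifting the objects in (BR).*

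*Proof.* The space $\mathcal S(R')(\mathbf s,\mathbf u)$ is the kernel over $R'$ of a fixed matrix over $R$, which expresses commutation with generators of the left action. Over $\operatorname{Frac}R$, the module $B_{\mathbf s}$ is a direct sum of distinct characters indexed by $W$, with multiplicities $m_{\mathbf s}(w)$. So the generic nullity is $\sum_wm_{\mathbf s}(w)m_{\mathbf u}(w)$.

By (BR) and (6), this is also the nullity over every $\mathbb F_p$. Apply (K) after localising $R$ at the kernel of $R\to\mathbb F_p$. This proves both equalities locally at each prime, hence globally.

Let $M$ be a projective generator of $\mathrm{Perv}(G/B,\mathbb Z)$, and put $E=\operatorname{End}M$. All reductions of $\mathbb VM$ lie in degree zero, so $\mathbb VM$ is a free abelian group. Consider the right $E$-module
$$H=\operatorname{Hom}_R(\mathbb VM,B_{\mathbf s}(\mathbb Z)).$$
It is the kernel of an integer matrix. By (BR) and (6), the nullity of this matrix modulo $p$ is independent of $p$. By (K) and (BR), $H/pH$ is therefore projective over $E/pE$ for every $p$. Since $H$ and $E$ are free of finite rank over $\mathbb Z$, it follows that $H$ is projective over $E$.

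Thus $H=\operatorname{Hom}(M,M_{\mathbf s})$ for a projective $M_{\mathbf s}$. The evaluation map $\mathbb VM_{\mathbf s}=H\otimes_E\mathbb VM\to B_{\mathbf s}(\mathbb Z)$ is an isomorphism modulo every prime, hence an isomorphism. The same argument applies to $\mathbb V:\operatorname{Hom}(M_{\mathbf s},M_{\mathbf u})\to\mathcal S(\mathbb Z)(\mathbf s,\mathbf u)$. ∎

### 4.3 Proof of Theorem, part 2

Let $\pi:G/B\to X$ have fibre dimension $r$. Label the cell $Bww_0P/P$ by $w\varpi$. The exact functor $\pi^*[r]$ on perverse sheaves has left adjoint $L={}^pH^0(\pi_![r])$. This adjoint preserves projectives. By right t-exactness, it commutes with their reduction modulo $p$.

Let $w$ be shortest with $w\varpi=\nu$. Then
$$[\pi^*\nabla_\nu[r]]=\sum_{v\in W_J}(-1)^{\ell(v)}[\nabla_{wvw_0}],$$
so adjunction gives
$$(LM_{\mathbf s}:\Delta_\nu)=\sum_{v\in W_J}(-1)^{\ell(v)}m_{\mathbf s}(wv)=\#\{p\in\Pi(\mathbf s):p_n=\nu\}.\tag{7}$$
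For the last equality, work in $\mathbb ZW\otimes_{\mathbb ZW_J}\mathrm{sgn}$ with the basis $[\nu]=w\otimes1$. There $1+s$ sends $[\nu]$ to $[\nu]+[s\nu]$ if $s\nu\ne\nu$, and to zero otherwise.

Let $\mathcal I\subset\mathcal S(\mathbb Z)$ be the ideal generated by the words beginning with a letter of $J$. These words have no paths, so $L$ kills $\mathcal I$. We claim that
$$\operatorname{Hom}(LM_{\mathbf s},LM_{\mathbf u})=(\mathcal S(\mathbb Z)/\mathcal I)(\mathbf s,\mathbf u).\tag{8}$$

Over $\mathbb F_p$, the functor $\pi^*[r]$ identifies $\mathrm{Perv}(X,\mathbb F_p)$ with the Serre subcategory generated by the $\mathrm{IC}_{ww_0}$ with $w$ shortest in $wW_J$. This follows from [BBD, §4.2] and the simple connectedness of the fibres. The functor $L$ takes the largest quotient in this subcategory.

Hence $L$ is full on projectives. Its kernel consists of the maps factoring through sums of projective covers of the remaining $\mathrm{IC}_{ww_0}$. Each remaining $w$ has a reduced expression $s_n\cdots s_1$ with $s_1\in J$, and its projective cover is a summand of $M_{\mathbf s}\otimes\mathbb F_p$.

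The integral map on morphisms is therefore surjective, since it is surjective modulo every prime. Its target is free, so its kernel commutes with reduction. The ideal $\mathcal I$ surjects onto that kernel modulo every prime, and so equals it. This proves (8).

By Lemma 6, there is also a full functor
$$\mathcal S(\mathbb Z)=\mathcal S(S)/(z-1)\longrightarrow\mathcal A .$$
It kills $\mathcal I$. By (8), it induces surjections
$$\operatorname{Hom}(LM_{\mathbf s},LM_{\mathbf u})\longrightarrow\mathcal A(\mathbf s,\mathbf u)$$
compatible with composition. Both sides are free of rank $|\Pi(\mathbf s,\mathbf u)|$, by (6), (7) and Proposition 4. So these maps are isomorphisms.

By (7) and Lemma 2, the family $LM_{\underline\lambda}$ satisfies the hypothesis of Lemma 5. That lemma and (5) finish the proof. ∎

## 5. Koszulity

**Lemma 7.** *For any function $g:\Phi\to\mathbb Z$, replacing $n_c$ by $n_c+\sum_{\gamma\in c}g(\gamma)$ gives an isomorphic graded ring. In particular, $A\cong A^{\rm op}$ by an isomorphism fixing the idempotents $b^\lambda_{\lambda\lambda}$.*

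*Proof.* Let $u_\lambda(\nu)$ be the product of $(-1)^{g(\gamma)}$ over the cups of $\lambda$ flipped at $\nu$. Multiplication by $u_\lambda u_\mu$ on $\mathrm{Fun}(Q_{\lambda\mu},\mathbb Z)$ defines an automorphism of $\mathsf M$. It takes one basis to the other, up to signs. Interchanging $\lambda$ and $\mu$ in (1) is, modulo $2$, the change given on cups by $g(\gamma)=(\operatorname{ht}\gamma-1)/2$. ∎

We now grade all of $\mathcal A$. Give a matrix from $\mathbf s$ to $\mathbf u$ with entries in $h^j\mathbb Z$ the degree $2j+|\mathbf s|-|\mathbf u|$. Proposition 4 supplies homogeneous bases, in which every homogeneous morphism has coefficients in $\mathbb Z[h]$. So $\mathcal A$ is graded, compatibly with (5) and with the functors $\theta_s$.

The morphism spaces of $\mathcal N$ are $O$-modules. By (4), we may therefore replace $a_s(\nu)$ by $h(\nu,\alpha_s)$ in the maps of §3.2. In (T3) we may likewise replace $e^\omega$ by $h(1+\sigma)/2$. After these changes, (T1), (T2) and the adjunction have degree zero. The dot and unit have degree one, and $\theta_s\theta_s\cong\theta_s\langle1\rangle\oplus\theta_s\langle-1\rangle$.

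**Proof of Theorem, part 3.** Every word is isomorphic to a sum of shifts of words $\underline\eta$. So we may regard modules as covariant linear functors on $\mathcal A\otimes F$. The indecomposable projectives are $P_\eta=\mathcal A(\underline\eta,-)\otimes F$.

By part 2 and [BGS, §3], the module category is a highest weight category. By (7) and reciprocity, the standard module at $\mu$ has one composition factor for each $\eta$ with $\mu\in Q_\eta$. Any quotient of $P_\mu$ with these composition factors is that standard module.

Restrict the matrices in $\mathcal N(\underline\mu,\mathbf u)$ to pairs of paths ending at $\mu$, and then specialise the resulting lattice to $F$ at $z=1$. This defines a graded quotient $\Delta_\mu$ of $P_\mu$. These pairs form a face of the cube, so $\dim\Delta_\mu(\mathbf u)$ is the number of paths for $\mathbf u$ ending at $\mu$. Hence $\Delta_\mu$ is the standard module.

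If $\mu\in Q_\eta$, the triangle inequality in $Q_\eta$ gives $d_{\mu\eta}=\delta(\eta,\mu)$. Thus $\Delta_\mu(\underline\eta)$ is spanned by a power of $h$, in degree $\delta(\eta,\mu)$.

Suppose $\lambda=\mu-\alpha_s$. The functor $(\Theta M)(\mathbf u)=M(\mathbf us)$ is exact. By adjunction, $\Theta P_\eta$ is represented by $\underline\eta s$. There are two cases.

* If $\alpha_s\in C(\eta)$, then $(\eta,\alpha_s)=-1$, so we may take $\underline\eta$ to end in $s$. Then $\Theta P_\eta\cong P_\eta\langle1\rangle\oplus P_\eta\langle-1\rangle$. The unit $P_\eta\langle1\rangle\to\Theta P_\eta$ is precomposition with the dot. It is split injective, because the split is a right inverse of the dot.
* If $\alpha_s\notin C(\eta)$, no two points of $Q_\eta$ differ by $\alpha_s$. So the paths for $\underline\eta s$ have distinct endpoints. Either there are none, or the word reduces to some $\underline{\eta'}$ without (T3). Thus $\Theta P_\eta$ is zero or an unshifted $P_{\eta'}$.

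We claim that the unit gives an exact sequence
$$0\to\Delta_\mu\langle1\rangle\to\Theta\Delta_\mu\to\Delta_\lambda\to0 .\tag{9}$$
Check injectivity at $\underline\eta$, where $\mu\in Q_\eta$. In the first case, the unit $\underline\eta\to\underline\eta s$ has the merge as a left inverse.

In the second case, extending the path by a stationary step at $\mu$ raises $\operatorname{df}$ by one. So $\delta(\eta',\mu)=\delta(\eta,\mu)+1$. The induced map has degree one, and its entry is a power of $h$ up to sign. It therefore takes generator to generator.

The cokernel is a quotient of $\Theta P_\mu=P_\lambda$. Counting paths shows that it has the composition factors of $\Delta_\lambda$. This proves (9).

Now induct from $\Delta_\varpi=P_\varpi$. If $C_\bullet$ is a linear resolution of $\Delta_\mu$, then the cone of $C_\bullet\langle1\rangle\to\Theta C_\bullet$ resolves $\Delta_\lambda$. In homological degree $i$, its only generators of degree greater than $i$ come from the summands $P_\eta\langle i+1\rangle$ in the first case. These cancel against $C_i\langle1\rangle$, by split injectivity.

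So the $i$th term of the minimal resolution has generators in degrees at most $i$. Positivity of the grading forces their degrees to be at least $i$. The resolution is therefore linear.

By Lemma 7, this holds for both left and right standard modules. A positively graded quasi-hereditary algebra with this property is Koszul [ADL, §1]. ∎

## 6. Identification with the arc algebras

We prove part 4, treating types A and D together.

### 6.1 Bases

Identify a sequence of symbols $\vee,\wedge$ with the weight having coordinates $\frac12,-\frac12$ respectively. The simple roots are $e_{i+1}-e_i$ and, in type D, also $e_1+e_2$. To a cup with endpoints $i<j$, attach the root $e_j-e_i$ if it is undotted and $e_j+e_i$ if it is dotted. The difference $j-i$ is always odd, and $i$ is odd for dotted cups.

Subtracting a simple root $\alpha$ changes $\wedge\vee$ to $\vee\wedge$, or an initial $\vee\vee$ to $\wedge\wedge$. In the cup diagram, this creates the cup $\alpha$ and splices the two arcs that ended at its vertices. Two cups $\gamma,\gamma'$ splice to $\gamma+\alpha+\gamma'$. A cup and a ray splice to a ray, and two rays disappear.

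This is the recursion for $C(\lambda)$. Thus $Q_{\lambda\mu}$ is the set of orientations of the circle diagram of $(\lambda,\mu)$. Our circles are its closed components, and flipped cups are the clockwise ones, whose right endpoint is labelled $\vee$. The bases of the two algebras therefore have the same labels and degrees.

### 6.2 The surgery product

We recall the product from [ES13, §§3.3–3.4], first for diagrams without rays. Stack two circle diagrams. Replace the middle cup–cap pairs by vertical segments one at a time, always taking the rightmost outer pair.

An orientable intermediate diagram $\Gamma$ carries the ring generated by variables $X_v$, one for each vertex. The relations are $X_v^2=0$, together with $X_v=-X_{v'}$ along undotted cups and caps and $X_v=X_{v'}$ along all other arcs. A nonorientable diagram carries zero. An orientation corresponds to the product of the variables at the rightmost vertices of its clockwise circles.

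Merging two circles acts by the quotient map. Splitting a circle at $i<j$ multiplies by $(-1)^i(X_j-X_i)$ in the undotted case, and by $(-1)^i(X_j+X_i)$ in the dotted case.

For diagrams with rays, we define the signed product by the extension rule of [ES13, Remark 3.11]; compare [ETW]. One appends $n$ symbols $\wedge$, multiplies the resulting closed diagrams, and discards terms in which an appended label has changed. In type A one appends $\vee$'s on the left and $\wedge$'s on the right [BS, §4]. There the variables $(-1)^{j-1}X_j$ turn these rules into Khovanov's.

We use the following degree formula, which applies also to the intermediate diagrams [ES13, Proposition 3.7 and §3.3; BS, Lemma 2.1].

**(D)** *An oriented circle with $m$ caps has $m-1$ clockwise cups and caps if its rightmost label is $\wedge$. It has $m+1$ if that label is $\vee$, and is then called clockwise.*

In particular, $x_c=1$ means that $c$ is clockwise. Write $x_\gamma=1$ for a clockwise cup or cap, and $x_\gamma=0$ otherwise.

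### 6.3 Lifting surgery to functions

Colour the regions of a diagram by $\pm1$ in checkerboard fashion, with colour $(-1)^{j-1}$ between positions $j-1$ and $j$. Let $\varepsilon(\gamma)=(-1)^i$ be the colour just inside the cup or cap $\gamma=(i,j)$. Let $\varepsilon(c)$ be the colour just inside the circle $c$.

Assume there are no rays. The ring of $\Gamma$ is the associated graded of the ring of integer functions on its cube of orientations, filtered by polynomial degree. Here $X_v$ is the class of the indicator function of "$v$ is labelled $\vee$".

A merge lifts to restriction of functions. A split lifts to multiplication by $\varepsilon(\gamma)(2x_\gamma-1)$, followed by extension by zero. To see this, replace $X_i,X_j$ by the indicators in $X_j-X_i$, or in $X_j+X_i-1$ for a dotted cup. The result is $2x_\gamma-1$ on orientations compatible with $\gamma$, and zero elsewhere.

Put $\kappa_\Gamma=\prod_c\varepsilon(c)^{x_c}$. We claim that for either kind of surgery $\Gamma\to\Gamma'$ at $\gamma$, the multiplier on common orientations is
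$$\varepsilon(\gamma)^{x_\gamma}\,\kappa_\Gamma\,\kappa_{\Gamma'}.\tag{10}$$

Let $c$ be the single circle on one side of the surgery, and $c_1,c_2$ the two circles on the other. Choose $c_1$ to contain a rightmost vertex of $c$. Then $c$ and $c_1$ contribute equally to $\kappa$. Moreover, $c_2$ does not enclose $c_1$, so the region separating them at the surgery lies outside $c_2$.

* For a merge, this gives $\varepsilon(c_2)=\varepsilon(\gamma)$. Counting clockwise arcs by (D) gives $x_c=x_{c_1}+x_{c_2}-x_\gamma$. Hence $x_{c_2}=x_\gamma$, and (10) equals $1$.
* For a split, it gives $\varepsilon(c_2)=-\varepsilon(\gamma)$. Now (D) gives $x_{c_1}+x_{c_2}=x_c+1-x_\gamma$. Hence $x_{c_2}=1-x_\gamma$, and (10) equals $\varepsilon(\gamma)(2x_\gamma-1)$.

This proves the claim.

Put $\beta_\mu=\prod_{\gamma\in C(\mu)}\varepsilon(\gamma)^{x_\gamma}$. The factors (10) telescope. So the lifted product of functions $f$ on $Q_{\lambda\mu}$ and $g$ on $Q_{\mu\eta}$ is
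$$fg\,\beta_\mu\,\kappa_{\lambda\mu}\kappa_{\mu\eta}\kappa_{\lambda\eta},$$
extended by zero. The map $f\mapsto f\kappa_{\lambda\mu}\beta_\mu$ turns this into the pointwise product. Hence the arc algebra is given by the construction of §1.2, with $\chi_{\lambda\mu}$ replaced by
$$\chi'_{\lambda\mu}=\kappa_{\lambda\mu}\beta_\mu .$$

The same holds with rays. The extension rule restricts functions to the orientations in which the appended labels are unchanged. This restriction respects pointwise products and kills exactly the discarded basis vectors. On these orientations, all new cups and circles are anticlockwise. They therefore contribute nothing to $\kappa$, to $\beta$, or to the degree.

### 6.4 Comparing signs

Fix a circle $c$, with $m=m_c$. Let $k'$ and $k''$ count the arcs in $c'$ and $c''$ with even left endpoint.

An arc is convex exactly when $\varepsilon(\gamma)=\varepsilon(c)$. A simple closed curve has two more convex than concave cups and caps. Hence $\varepsilon(c)=k'+k''-m$. Flipping $c$ therefore multiplies $\chi'_{\lambda\mu}$ by
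$$\varepsilon(c)(-1)^{m-k''}=(-1)^{(k'-k''+m-1)/2}.$$

On the other hand, $\operatorname{ht}(e_j\pm e_i)=(j-1)\pm(i-1)$, and $c'$ and $c''$ cover the same vertices. Set $g(e_j-e_i)=\lfloor(i-1)/2\rfloor$ and $g(e_j+e_i)=0$. Since dotted cups have odd left endpoint, (1) becomes
$$n_c=-\frac{k'-k''+m-1}2-\sum_{\gamma\in c'}g(\gamma)+\sum_{\gamma\in c''}g(\gamma).$$
So, up to a constant sign on each $Q_{\lambda\mu}$, the functions $\chi$ and $\chi'$ differ by a change of the kind in Lemma 7. The two graded rings are isomorphic over $\mathbb Z$. This proves part 4. ∎
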